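\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}

\def\E{\mathbb{E}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\t{\theta}
\def\k{\kappa}
\def\dist{\operatorname{dist}}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{An elementary proof of the Johnson--Schechtman theorem on non separable subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Schechtman \cite{js} showed that, for $1\le p<2$, a subspace of an $L_p$ space either contains an isomorphic copy of $\ell_p(\aleph_1)$ or embeds into $L_p$ of a finite measure, but not both. We give a short proof based on the Hahn--Banach theorem, the duality of $L_p$ spaces and Clarkson's inequality. The argument applies to every uncountable cardinal and produces almost isometric, complemented copies.
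\end{abstract}

\section{Introduction}

This note concerns the question of when a subspace $X$ of $L_p(\mu)$, with $1\le p<2$ and $\mu$ arbitrary, embeds isomorphically into $L_p$ of a finite measure. Enflo and Rosenthal \cite{er} found an obstruction: $X$ must not contain $\ell_p(\aleph_1)$. Johnson and Schechtman \cite[Theorem 1]{js} proved that there is no other. For $p=1$ the result goes back to Rosenthal \cite{ros1,ros2}.

The only proof we know of for $1<p<2$ is the one in \cite{js}. There Maharam's theorem is used to place $X$ in a sum of $L_p$ spaces over products of two point spaces. One then builds an uncountable family in $X$ whose members have big disjoint pieces and form a martingale difference set in each summand. Burkholder's theorem makes the family unconditional, and Lindenstrauss' separable complementation theorem keeps the construction from stopping at a countable stage.

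In Section 2 we prove both directions of the theorem, for all $1\le p<2$, with none of these tools and without quoting \cite{er,ros1,ros2}. We keep the outline of \cite{js}, especially that of the remark following Theorem 1 there: find $\aleph_1$ vectors which are disjoint up to small errors, and show that the errors satisfy an upper $\ell_p$ estimate. The simplification has two sources. First, the errors need not be unconditional. It suffices that they be \emph{monotone}, and this can be arranged in any measure space by choosing each new vector in the kernel of countably many functionals. Second, that kernel need not contain a large complemented subspace. It suffices to estimate the distance to it, which is done in Lemma \ref{dist}.

The devices involved are classical. Annihilating norming functionals is Mazur's way of producing basic sequences \cite[Lemma 1.a.6]{lt}; for transfinite versions see Talponen \cite{tal}, whose Section 2.2 also contains the standard duality observation with which the proof of Lemma \ref{dist} begins. The passage from monotonicity to an upper $\ell_p$ estimate is the argument of von Bahr and Esseen \cite{be} for martingales, and is related to the estimates for basic sequences of Gurarii and Gurarii \cite{gg} and James \cite{jam}. The Enflo--Rosenthal direction is proved by a routine truncation, for which we claim no novelty.

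Section 3 treats an arbitrary uncountable cardinal. It recovers Theorems 2 and 3 of \cite{js}, whose original proofs also use Dor's theorem, a complementation theorem of Schechtman, and $M$-bases. We do not address the conjecture made in \cite{js} for $p>2$.

\section{Main Results}

Scalars are real or complex, subspaces are closed, and embeddings are isomorphic. We write $L_p=L_p(\Omega,\mu)$, denote its norm by $\|\cdot\|$, and let $q$ be the conjugate exponent. The support of a function in $L_r$, $r<\infty$, is $\sigma$-finite. If $B$ is $\sigma$-finite, then a change of density makes $L_p(B)$ isometric to $L_p$ of a finite measure.

Let $1\le p<2$ and let $\E$ denote the average over all choices of signs $\t_k=\pm1$. For scalars $t_k$ we have $\E|\sum\t_kt_k|^p\le(\sum|t_k|^2)^{p/2}\le\sum|t_k|^p$, and integration gives
\begin{equation}\label{type}
\E\Big\|\sum_{k=1}^n\t_ky_k\Big\|^p\le\int\Big(\sum_{k=1}^n|y_k|^2\Big)^{p/2}\le\sum_{k=1}^n\|y_k\|^p .
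\end{equation}
The case $n=2$ is Clarkson's inequality \cite{cla},
\begin{equation}\label{clarkson}
\|y+v\|^p+\|y-v\|^p\le2\|y\|^p+2\|v\|^p .
\end{equation}

We dispose first of the easier direction, which is the result of Enflo and Rosenthal.

\begin{pr}\label{easy}
If $1\le p<2$ and $\nu$ is a finite measure, then $\ell_p(\aleph_1)$ does not embed into $L_p(\nu)$.
\end{pr}

\pf
An embedding, suitably scaled, gives vectors $(y_\a)_{\a<\omega_1}$ in $L_p(\nu)$ such that every signed sum of $n$ of them has norm at least $n^{1/p}$. Write $y_\a=b_\a+r_\a$ with $b_\a$ bounded and $\|r_\a\|\le1/2$. For some integer $K$ there are infinitely many $\a$ with $|b_\a|\le K$. Let $S$ consist of $n$ such indices. Applying the first inequality in (\ref{type}) to the $b_\a$, and both inequalities to the $r_\a$, we get
\begin{equation}\label{trunc}
n^{1/p}\le\E\Big\|\sum_{\a\in S}\t_\a y_\a\Big\|\le Cn^{1/2}+\tfrac12n^{1/p}
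\end{equation}
with $C$ independent of $n$. Since $p<2$, this is false for large $n$.
\qed

The next lemma is the only place where reflexivity enters.

\begin{lm}\label{dist}
Let $X$ be a subspace of $L_p$, $1<p<\infty$, and let $N\subset X$ be the common kernel of a countable set $F\subset X^*$. Then there is a $\sigma$-finite set $B$ such that
$$\dist(x,N)\le\|1_Bx\|\qquad\text{for all }x\in X.$$
\end{lm}

\pf
As $X$ is reflexive, the annihilator $N^\perp\subset X^*$ is the norm closed span of $F$, so it is separable. Take a dense sequence in its unit ball and extend its members, by the Hahn--Banach theorem, to functionals $h_n$ in the unit ball of $L_q$. If $B$ is the union of the supports of the $h_n$, then for $x\in X$ we have $\dist(x,N)=\sup_n|\int h_nx|\le\|1_Bx\|$.
\qed

We can now prove the theorem of Johnson and Schechtman.

\begin{thm}\label{main}
Let $1\le p<2$. For a subspace $X$ of an arbitrary $L_p$ space, exactly one of the following holds: $X$ embeds into $L_p(\nu)$ for some finite measure $\nu$, or $\ell_p(\aleph_1)$ embeds into $X$.
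\end{thm}

\pf
By Proposition \ref{easy} the alternatives exclude each other. Suppose that the first one fails. Then
\begin{equation}\label{escape}
\inf\{\|1_Bx\|: x\in X,\ \|x\|=1\}=0\qquad\text{for every $\sigma$-finite $B$,}
\end{equation}
since otherwise $x\mapsto1_Bx$ would embed $X$ into $L_p(B)$.

Fix $0<\e<1/3$. We choose unit vectors $x_\a\in X$, $\a<\omega_1$, by recursion. Let $A_\a$ be the union of the supports of the $x_\b$, $\b<\a$, and put
$$v_\a=1_{A_\a}x_\a,\qquad E_\a=\operatorname{span}\{v_\b:\b<\a\}.$$
We require that
\begin{itemize}
\item[(i)] $\|v_\a\|\le\e$;
\item[(ii)] $\|y+v_\a\|^p\le\|y\|^p+2\|v_\a\|^p$ for all $y\in E_\a$.
\end{itemize}

At stage $\a$ the set $A=A_\a$ is $\sigma$-finite and $E_\a$ is separable. If $p=1$, then (ii) is automatic and (\ref{escape}) provides a unit vector satisfying (i). If $p>1$, take a sequence $(f_n)$ in the unit ball of $L_p^*$ with $\|y\|=\sup_n|f_n(y)|$ for all $y\in E_\a$, and let
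$$N=\{x\in X: f_n(1_Ax)=0\text{ for all }n\}.$$
For $x\in N$ and $y\in E_\a$ we have $\|y-1_Ax\|\ge\sup_n|f_n(y)|=\|y\|$. By (\ref{clarkson}), therefore, (ii) holds for any choice of $x_\a$ in $N$. To get (i) as well, let $B$ be given by Lemma \ref{dist}, enlarged so as to contain $A$. By (\ref{escape}) there are unit vectors $z_k\in X$ with $\|1_Bz_k\|\to0$, and by the lemma there are $w_k\in N$ with $\|w_k-z_k\|\to0$. Then $\|w_k\|\to1$ and $\|1_Aw_k\|\to0$, so $x_\a=w_k/\|w_k\|$ satisfies (i) when $k$ is large. This completes the recursion.

Let $a=(a_\a)$ be a finitely supported family of scalars. Since $E_\a$ is a linear space, (ii) remains true with $a_\a v_\a$ in place of $v_\a$. Adding the terms in increasing order of $\a$ and using (i), we obtain
\begin{equation}\label{errors}
\Big\|\sum a_\a v_\a\Big\|\le\Big(2\e^p\sum|a_\a|^p\Big)^{1/p}\le2\e\|a\|_p .
\end{equation}
The vectors $u_\a=x_\a-v_\a$ are supported on the disjoint sets $A_{\a+1}\setminus A_\a$, and $1-\e\le\|u_\a\|\le1$. Hence
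$$(1-3\e)\|a\|_p\le\Big\|\sum a_\a x_\a\Big\|\le(1+2\e)\|a\|_p ,$$
and the $x_\a$ span a copy of $\ell_p(\aleph_1)$ in $X$.
\qed

\noindent{\bf Remark.}
The copy just found is $\lambda$-isomorphic to $\ell_p(\aleph_1)$, where $\lambda=(1+2\e)/(1-3\e)$. It is also $\lambda$-complemented in $L_p$, by the usual perturbation argument. Indeed, define $T,U:\ell_p(\aleph_1)\to L_p$ on the unit vector basis by $Te_\a=x_\a$ and $Ue_\a=u_\a/\|u_\a\|$. By (\ref{errors}), $\|T-U\|\le3\e$. Let $g_\a$ be a unit vector in $L_q$ which vanishes off the support of $u_\a$ and satisfies $\int g_\a u_\a=\|u_\a\|$. By disjointness, $Rx=(\int g_\a x)_\a$ defines a contraction $R:L_p\to\ell_p(\aleph_1)$, and $RU$ is the identity. Thus $RT$ is within $3\e$ of the identity, and $T(RT)^{-1}R$ is a projection of norm at most $\lambda$ onto the range of $T$.

\section{Higher cardinals}

An uncountable union of supports need not be measurable, so we first put the measure space in a convenient form. A maximal family of sets of finite positive measure with pairwise null intersections identifies $L_p$ isometrically with a sum $(\sum_{i\in I}L_p(\Omega_i))_p$ in which each $\Omega_i$ has finite measure. From now on we take $\Omega$ to be the disjoint union of the $\Omega_i$.

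For an infinite cardinal $\k$, call a union of at most $\k$ of the $\Omega_i$ a {\sl $\k$-set}. Following \cite{js}, an {\sl $L_p(\k)$ space} is an $\ell_p$-sum of at most $\k$ spaces $L_p(\nu_j)$ with each $\nu_j$ finite. Thus $L_p(B)$ is an $L_p(\k)$ space whenever $B$ is a $\k$-set.

The proof of Proposition \ref{easy} extends to give the following.

\begin{lm}\label{support}
Let $1\le p<2$, let $Y$ be a subspace of an $L_p(\k)$ space, and let $T:Y\to L_p$ be a bounded operator. Then $TY\subset L_p(B)$ for some $\k$-set $B$.
\end{lm}

\pf
Assume that $\|T\|\le1$. If the conclusion fails, then for more than $\k$ indices $i\in I$ there is $y_i\in Y$ with $\|1_{\Omega_i}Ty_i\|=1$. In the $L_p(\k)$ space containing $Y$, write $y_i=b_i+r_i$, where $\|r_i\|\le1/2$ and $b_i$ is bounded by an integer $K_i$ and is supported on a finite set $D_i$ of summands. There are at most $\k$ possible pairs $(K_i,D_i)$, so one pair occurs for infinitely many $i$. Let $S$ consist of $n$ such indices. Averaging over signs picks out the diagonal (compare \cite[Proposition 1.c.8]{lt}):
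$$\sum_{i\in S}1_{\Omega_i}Ty_i=\E\Big[\Big(\sum_{i\in S}\t_i1_{\Omega_i}\Big)\,T\Big(\sum_{i\in S}\t_iy_i\Big)\Big].$$
The left side has norm $n^{1/p}$, and the first factor on the right has modulus at most one. Hence $n^{1/p}\le\E\|\sum_{i\in S}\t_iy_i\|$. The $b_i$, $i\in S$, are bounded by a fixed constant and supported on a fixed set of finite measure, so (\ref{type}) again yields (\ref{trunc}), which is false for large $n$.
\qed

The last theorem contains Theorem 2 of \cite{js}. Its condition (4) gives Theorem 3 of \cite{js}, with exact rather than approximate support.

\begin{thm}\label{general}
Suppose that $1\le p<2$, that $X$ is a subspace of $L_p$, and that $\aleph$ is an uncountable cardinal. With $\k$ ranging over infinite cardinals, the following conditions are equivalent.
\begin{itemize}
\item[(1)] For every $\lambda>1$, some subspace of $X$ is $\lambda$-isomorphic to $\ell_p(\aleph)$ and $\lambda$-complemented in $L_p$.
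\item[(2)] $X$ contains an isomorphic copy of $\ell_p(\aleph)$.
\item[(3)] $X$ embeds into no $L_p(\k)$ space with $\k<\aleph$.
\item[(4)] $X$ is contained in no $L_p(B)$ with $B$ a $\k$-set and $\k<\aleph$.
\end{itemize}
\end{thm}

\pf
The implications $(1)\implies(2)$ and $(3)\implies(4)$ are trivial. If $X$ embeds into an $L_p(\k)$ space, then Lemma \ref{support}, applied to the inverse of the embedding, shows that $X\subset L_p(B)$ for a $\k$-set $B$. This proves $(4)\implies(3)$. Applying this implication to the whole space $\ell_p(\aleph)$, with the $\Omega_i$ single points, we see that $\ell_p(\aleph)$ embeds into no $L_p(\k)$ space with $\k<\aleph$. Hence $(2)\implies(3)$.

For $(3)\implies(1)$ we run the recursion of Theorem \ref{main} over all $\a<\aleph$. By the support of a function in $L_r$, $r<\infty$, we now mean the union of the countably many $\Omega_i$ on which it is not almost everywhere zero. At stage $\a$ let $\k=\max(|\a|,\aleph_0)$, so that $\k<\aleph$. Then $A_\a$ is a $\k$-set, and $E_\a$ has density character at most $\k$, so it is normed by at most $\k$ functionals. For $p>1$, the space $N^\perp$ in the proof of Lemma \ref{dist} then has density character at most $\k$, and the set $B$ produced there is a $\k$-set. By (3), the infimum in (\ref{escape}) vanishes for every $\k$-set $B$. These are the only facts used in choosing $x_\a$, so the recursion goes through. The estimate (\ref{errors}) and the Remark apply unchanged, and (1) follows on taking $\e$ small.
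\qed

\end{document}
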